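\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{remark}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Explosion of smoothness at radial points]{Explosion of smoothness at radial points for conjugacies between multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a topological conjugacy between $C^r$ multimodal maps, $r\ge2$, whose periodic points are all repelling. We show that a non-zero derivative at a single radial point makes $h$ a local $C^r$ diffeomorphism on the basin of a renormalization domain, apart from a discrete set. No relation between the critical orders is assumed. Every point that is not attracted to a persistently recurrent critical set is radial. For unimodal maps the result is optimal: for each non-radial point there is a nowhere smooth conjugacy with derivative one at that point.
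\end{abstract}

\maketitle

\section{Introduction}

For expanding systems, a little regularity of a conjugacy often forces much more. The prototype is the theorem of G. D. Mostow \cite{Mo} that an absolutely continuous boundary map between cocompact Fuchsian groups is M\"obius. M. Shub and D. Sullivan \cite{SS} found its counterpart for expanding circle maps, together with a criterion in terms of periodic multipliers. M. Martens and W. de Melo \cite{MM} extended that criterion to $S$-unimodal maps with no periodic or Cantor attractor.

Regularity at one point can already be enough. P. Tukia \cite{Tu} needed only a non-zero derivative at one radial limit point of the group, and Sullivan \cite{Su} a non-zero derivative at one point of the circle. P. Ha\"{\i}ssinsky \cite{Ha} and G. Martin and V. Mayer \cite{MaMa} obtained rigidity theorems of this kind for rational maps. For interval maps with critical points, the theorems we know of ask for more than a derivative. Y. Jiang \cite{Ji} treats quasi-hyperbolic maps and assumes differentiability at a point ``with uniform bound''. The most general result is due to J. F. Alves, V. Pinheiro and A. A. Pinto \cite{APP}, who treat $C^r$ multimodal maps with $r\ge3$ and only repelling periodic points. They assume that the conjugacy preserves the critical orders and is $C^1$ at a nearby expanding point, and they deduce that it is $C^r$ on the punctured basin of a renormalization domain. Being $C^1$ at a point means that the difference quotients converge to a non-zero limit as \emph{both} arguments tend to that point. It already makes the conjugacy bi-Lipschitz on a neighborhood.

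In this paper we determine when an ordinary derivative suffices. We introduce the radial set of a multimodal map and prove that a non-zero derivative at one of its points gives the conclusion of \cite{APP}. We also remove the hypothesis on the critical orders and lower the smoothness to $r\ge2$, both in this statement and in theirs. We show that a point can fail to be radial only if it is attracted to a persistently recurrent critical set. Finally, we prove that the radial set cannot be enlarged, for all unimodal maps and for all multimodal maps with nowhere dense critical orbits.

The method of zooming in at a point goes back to \cite{Tu,Su}. Spreading the smoothness over renormalization intervals, with a set of punctures, is the scheme of \cite{APP}. Our use of first entries into nice intervals is standard in the study of persistent recurrence \cite{Ma,Ly,KSS}.

\section{Explosion of smoothness}

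Let $I$ be a compact interval and $2\le r\le\infty$. All intervals are non-degenerate, $B_\delta(x)=(x-\delta,x+\delta)$, and $V\Subset W$ means $\overline V\subset W$. A $C^r$ map $f:I\to I$ is \emph{multimodal} if $f(\partial I)\subset\partial I$, the set $C_f$ of zeros of $f'$ is a finite subset of $\inter I$, and near each $c\in C_f$
\[
f(x)=f(c)\pm|\psi(x)|^{\alpha},
\]
where $\alpha=\ord_f(c)>1$ and $\psi$ is a $C^2$ diffeomorphism with $\psi(c)=0$. The normal form used in \cite{APP} is a special case. The map is \emph{unimodal} if $\#C_f=1$. We write $\cM^r$ for the class of $C^r$ multimodal maps with $|(f^n)'(q)|>1$ whenever $f^n(q)=q$ and $n\ge1$.

We call $x$ a \emph{non-critical preimage} of $y$ if $f^n(x)=y$ and $(f^n)'(x)\ne0$ for some $n\ge0$. These points form the set $\mathcal O^-_{nc}(y)$. A point is \emph{precritical} if it lies in $\mathcal O^-_{nc}(c)$ for some $c\in C_f$. An \emph{inverse branch of time} $n\ge0$ on an open interval $W\subset I$ is a diffeomorphism $\phi$ of $W$ onto a subinterval of $I$ with $f^n\circ\phi=\id$.

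\begin{Definition}[Expanding, radial and nearby expanding points]\label{defrad}
Consider open intervals $V\Subset W\subset I$ and inverse branches $\phi_n$ on $W$ whose times $k_n$ tend to infinity. A point $p\in I$ is
\begin{enumerate}
\item \emph{expanding} if these can be chosen with $p\in\phi_n(V)$ for all $n$;
\item \emph{radial} if they can be chosen with $\dist(p,\phi_n(V))\le C|\phi_n(V)|$ for some $C$ and all $n$;
\item \emph{nearby expanding} if they can be chosen with $\dist(p,\phi_n(V))\to0$.
\end{enumerate}
The endpoints of $I$ are also counted as expanding. The three sets of points are denoted by $E(f)$, $\Rad(f)$ and $\NE(f)$.
\end{Definition}

For $f\in\cM^2$ we have $|\phi_n(W)|\to0$, by Lemma \ref{top}. Passing to subsequences, one sees that $E(f)$ and $\NE(f)$ are the sets defined in \cite{APP}. The endpoints of $I$ are radial by Theorem \ref{size} below, so
\[
E(f)\subset\Rad(f)\subset\NE(f).
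\]

Let $h$ be a topological conjugacy from $f$ to $g$, that is, a homeomorphism with $h\circ f=g\circ h$. A \emph{non-zero derivative} is always understood to be finite. Following \cite{APP}, $h$ is \emph{$C^1$ at $p$} if $(h(x)-h(y))/(x-y)$ has a finite non-zero limit as $x,y\to p$ with $x\ne y$. We denote by $R$ the set of points having a neighborhood in $I$ on which $h$ is a $C^r$ diffeomorphism.

A \emph{renormalization interval} is an interval $J$, open in $I$ and containing a critical point, such that some $f^n$ with $n\ge1$ maps $\overline J$ into itself and endpoints to endpoints. We allow $J=I$. A \emph{renormalization domain} is a non-empty union $J$ of disjoint renormalization intervals. Its \emph{basin} $\cB(J)$ consists of the points whose orbits meet $J$.

\begin{Definition}[Smooth renormalization domain]
A \emph{puncture set} for $J$ is a possibly empty union $P$ of sets $\mathcal O^-_{nc}(c)$, with $c\in C_f$, that has no accumulation point in $\cB(J)$. The domain $J$ is \emph{smooth for $h$} if $\cB(J)\setminus P\subset R$ for some puncture set $P$.
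\end{Definition}

\begin{theorem}[Explosion of smoothness]\label{main}
Let $h$ be a topological conjugacy between $f,g\in\cM^r$, with $r\ge2$. Suppose that a point $p$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $p\in\Rad(f)$ and $h$ has a non-zero derivative at $p$;
\item[(b)] $p\in\NE(f)$ and $h$ is $C^1$ at $p$.
\end{enumerate}
Then there is a renormalization domain $J$ that is smooth for $h$ and contains every other such domain. Furthermore,
\begin{enumerate}
\item every point satisfying (a) or (b) lies in $\overline{\cB(J)}$;
\item $h$ is not a $C^1$ diffeomorphism on any interval disjoint from $\cB(J)$;
\item $h$ has a non-zero derivative at no point of $E(f)\setminus\cB(J)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{APP} is case (b) with $r\ge3$ and with $\ord_g(h(c))=\ord_f(c)$ for all $c\in C_f$. There, (2) and (3) exclude only $C^r$ smoothness and the $C^1$ property, respectively. Theorem \ref{main} is proved in Section \ref{secren}.

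\begin{Definition}[Persistently recurrent set]
An infinite minimal set $X$ is \emph{persistently recurrent} if, for all open intervals $V\Subset W\subset I$, only finitely many inverse branches $\phi$ on $W$ satisfy $\phi(V)\cap X\ne\emptyset$.
\end{Definition}

Such a set contains a critical point $c$, and so $X=\omega(c)$. Otherwise, by Lemma \ref{top}(2), a small interval around a point of $X$ could be pulled back diffeomorphically along every backward orbit in $X$. For unimodal maps this is the usual persistent recurrence of the critical point \cite{Ly}.

\begin{theorem}[Size of the radial set]\label{size}
Let $f\in\cM^2$.
\begin{enumerate}
\item If $p$ is not radial, then $\omega(p)$ is a persistently recurrent set.
\item Lebesgue almost every point with a nowhere dense orbit is not radial.
\end{enumerate}
\end{theorem}

In particular, $\Rad(f)=I$ when no critical point belongs to an infinite minimal set. In that case a non-zero derivative at any point whatever gives the conclusion of Theorem \ref{main}. Theorem \ref{size} is proved in Section \ref{secrad}, and the following converse to Theorem \ref{main}(a) in Section \ref{secnon}.

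\begin{theorem}[No explosion at non-radial points]\label{converse}
Let $f\in\cM^r$ and $p\notin\Rad(f)$. Suppose that $f$ is unimodal, or that all its critical orbits are nowhere dense. Then there are $g\in\cM^r$ and a topological conjugacy $h$ from $f$ to $g$ such that $h'(p)=1$ and $h$ is not a $C^1$ diffeomorphism on any interval. The map $g$ equals $f$ near $C_f$, and $g-f$ can be taken arbitrarily small in the $C^\infty$ topology.
\end{theorem}

One cannot, therefore, simply replace ``$C^1$'' by ``differentiable'' in the theorem of \cite{APP}. The unimodal polynomials with a wild attractor \cite{BKNS} are not renormalizable, so all their points are nearby expanding \cite[Lemma 2.1]{APP}. By Theorem \ref{size}(2), Theorem \ref{converse} applies to them at a set of points of positive measure.

\begin{corollary}[Characterization for unimodal maps]\label{uni}
Let $f\in\cM^r$ be unimodal, with critical point $c$.
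\begin{enumerate}
\item A point $p$ is radial if, and only if, every conjugacy from $f$ to a map in $\cM^r$ with a non-zero derivative at $p$ is a $C^r$ diffeomorphism on some interval.
\item In Theorem \ref{main} we have $R=\cB(J)$, and $h$ has a non-zero derivative at no point outside $\cB(J)$. Moreover, $\ord_f(c)=\ord_g(h(c))$ unless the orbit of $c$ lands on an endpoint of $J$.
\end{enumerate}
\end{corollary}

The exception in (2) occurs for the familiar maps of Ulam--von Neumann type. Let $\tau$ be the full tent map of $[0,1]$. Let $\Phi_\alpha$ be a homeomorphism of $[0,1]$ that is a $C^\infty$ diffeomorphism of $(0,1)$, equals $x^\alpha$ near $0$, and equals $1-(1-x)^\alpha$ near $1$. For $\alpha=2,4$, the map $\Phi_\alpha\circ\tau\circ\Phi_\alpha^{-1}$ lies in $\cM^\infty$ and has critical order $\alpha$. The conjugacy $\Phi_4\circ\Phi_2^{-1}$ is smooth on $(0,1)$.

A \emph{transitive cycle} is a forward invariant finite union of compact intervals in which some orbit is dense.

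\begin{corollary}[Dichotomy on transitive cycles]\label{cycle}
Let $h$ be a topological conjugacy between $f,g\in\cM^r$, and let $A$ be a transitive cycle of $f$. Either $A\setminus R$ is finite, or $\omega(p)$ is persistently recurrent for every $p\in\inter A$ at which $h$ has a non-zero derivative. In the second case:
\begin{enumerate}
\item if $A$ contains no persistently recurrent set, then $h$ has a non-zero derivative at no point of $\inter A$;
\item if almost every orbit in $A$ is dense in $A$, then $h'=0$ almost everywhere in $A$.
\end{enumerate}
\end{corollary}

Two questions remain open here. We do not know whether Theorem \ref{converse} holds for multimodal maps with a critical orbit that is dense in an interval. Nor do we know whether the converse of Theorem \ref{size}(1) holds.

\section{Distortion of inverse branches}

We show that the inverse branches on a given interval have uniformly bounded distortion. For $C^3$ maps this is known \cite{SV}, and \cite{To} gives related bounds for $C^{2+\eta}$ unimodal maps. For $C^2$ maps, the Koebe principle requires a bound on the total length of the orbit of an interval. We obtain one by an induction of Denjoy--Schwartz type. The key point is that the time of a composition does not depend on the order of its factors.

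The \emph{distortion} of $\phi$ on $V$ is $\sup_{x,y\in V}|\phi'(x)/\phi'(y)|$. Nice intervals, pullbacks and chains are recalled in the appendix. With $\rho$ as in \eqref{rho}, put $K=\sqrt{1+\rho}$. Suppose that $V\Subset W$ and that $\gamma$ is an inverse branch on $W$ of positive time with $\gamma(V)\subset V$. Then $\gamma$ has a fixed point in $\overline V$, at which $|\gamma'|\le K^{-2}$. Hence
\begin{equation}\label{contr}
\text{if $\gamma$ has distortion at most $K$ on $V$, then }\sup_V|\gamma'|\le 1/K .
\end{equation}

\begin{Lemma}[Summability of inverse branches]\label{sum}
Let $f\in\cM^2$ and let $V\Subset W\subset I$ be open intervals. Let $a_n$ be the largest length $|\phi(V)|$ among the inverse branches $\phi$ of time $n$ on $W$, with $a_n=0$ if there is none. Then $\sum_{n\ge0}a_n<\infty$.
\end{Lemma}

\begin{proof}
By compactness, it is enough to find for each $y\in W$ one neighborhood $V\Subset W$ for which the series converges. Let $\sigma$ and $\nu$ be as in Theorem \ref{koebe}. Put
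\[
L=K|I|\exp\big(K^2/(K-1)\big),
\]
and take $\ve>0$ with $e^{\sigma(\ve)(L+|I|)}\le\sqrt K$. By Lemma \ref{top}(2), there is an open interval $W'$ with $y\in W'\subset W$ whose pullbacks are all shorter than $\ve$. By Lemma \ref{top}(3), there is a nice interval $V$ with $y\in V\Subset W'$ and $(1+\nu(V,W'))^2\le\sqrt K$.

We prove by induction that $\sum_{n\le m}a_n\le L$ for all $m$. This is clear for $m=0$, so assume it for $m-1$. For the rest of the proof, a branch means an inverse branch on $W$ of time at most $m$. If $\phi$ has time $n$, then $f^i\circ\phi$ is a branch of time $n-i$, so
\[
\sum_{i<n}|f^i(\phi(V))|\le L+|I|.
\]
By Theorem \ref{koebe}, applied to $\phi(V)\subset\phi(W')$, every branch has distortion at most $K$ on $V$.

Let $\mathcal A$ consist of the branches $\chi$ such that $\chi(V)$ lies in no $\phi(V)$ with $\phi$ of smaller time. Let $\mathcal G$ consist of the branches $\gamma$ of positive time such that $\gamma(V)\subset V$ and $\gamma(V)$ lies in no $\phi(V)$ with $\phi$ of smaller positive time. All these intervals are pullbacks of the nice interval $V$. Hence those given by $\mathcal A$ are pairwise disjoint, and so are those given by $\mathcal G$. Writing $\beta_\gamma=\sup_V|\gamma'|$ and using \eqref{contr}, we obtain
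\begin{equation}\label{three}
\sum_{\chi\in\mathcal A}|\chi(V)|\le|I|,\qquad
\sum_{\gamma\in\mathcal G}\beta_\gamma\le K,\qquad
\beta_\gamma\le 1/K\quad(\gamma\in\mathcal G).
\end{equation}

Given a branch $\phi$, let $\chi$ be a branch of least time $k$ with $\phi(V)\subset\chi(V)$. Then $\chi\in\mathcal A$, the map $\psi=f^k\circ\phi$ is a branch with $\psi(V)\subset V$, and $\phi=\chi\circ\psi$ on $V$. If $\psi$ has positive time, the same argument among the branches of positive time splits off an element of $\mathcal G$. Repeating this, we get $\phi=\chi\circ\gamma_1\circ\dots\circ\gamma_s$ on $V$, with $s\ge0$ and $\gamma_i\in\mathcal G$. Therefore
\[
|\phi(V)|\le K|\chi(V)|\,\beta_{\gamma_1}\cdots\beta_{\gamma_s}.
\]
For each $n\le m$ with $a_n>0$, decompose in this way one branch that realizes $a_n$. The time $n$ is the sum of the times of the factors. It is thus determined by $\chi$ and by the number of occurrences of each $\gamma\in\mathcal G$, so different values of $n$ give different such data. Summing over all possible data and using \eqref{three},
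\[
\sum_{n\le m}a_n\le K\sum_{\chi\in\mathcal A}|\chi(V)|\prod_{\gamma\in\mathcal G}\frac1{1-\beta_\gamma}
\le K|I|\exp\Big(\frac{K}{K-1}\sum_{\gamma\in\mathcal G}\beta_\gamma\Big)\le L.\qedhere
\]
\end{proof}

\begin{Lemma}[Bounded distortion]\label{dist}
Let $f\in\cM^2$ and let $V\Subset W\subset I$ be open intervals. There is $C>0$ such that every inverse branch $\phi$ on $W$ satisfies
\[
\big|\log(\phi'(x)/\phi'(y))\big|\le C|x-y|\qquad\text{for all }x,y\in V.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{sum} and Theorem \ref{koebe}, all inverse branches on $W$ have distortion at most some $K_1$ on $V$. For $x<y$ in $V$ and $\phi$ of time $n$, it follows that
\[
\sum_{i<n}|f^i(\phi((x,y)))|\le K_1\frac{|x-y|}{|V|}\sum_{k\ge0}a_k .
\]
Now apply Theorem \ref{koebe} to $\phi((x,y))\subset\phi(W)$.
\end{proof}

\section{Zooming at a point}

In this section $h$ is a topological conjugacy between $f,g\in\cM^r$. We prove that conditions (a) and (b) make $h$ smooth on some interval.

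The critical points are exactly the points where the maps fail to be locally injective. So $h(C_f)=C_g$, and $h$ conjugates inverse branches of $f$ to inverse branches of $g$. If $f'(x)\neq0$, then $f$ maps a neighborhood of $x$ in $I$ diffeomorphically onto a neighborhood of $f(x)$ in $I$, and the same holds for $g$ at $h(x)$. Hence
\begin{equation}\label{inv}
x\in R\iff f(x)\in R\qquad\text{whenever }f'(x)\ne0.
\end{equation}
Likewise, $h$ has a non-zero derivative at such an $x$ if, and only if, it has one at $f(x)$.

\begin{Lemma}[From one point to an interval]\label{zoom}
Let $p$ satisfy (a) or (b) of Theorem \ref{main}, and let $V$, $W$, $\phi_n$ be the corresponding data of Definition \ref{defrad}. Then $h|W$ is a $C^1$ diffeomorphism.
\end{Lemma}

\begin{proof}
The maps $\gamma_n=h\circ\phi_n\circ h^{-1}$ are inverse branches of $g$ on $h(W)$. Fix $y\in V$, put $s_n=\phi_n'(y)$ and $t_n=\gamma_n'(h(y))$, and define
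\[
\Phi_n=\frac{\phi_n-\phi_n(y)}{s_n},\qquad \Gamma_n=\frac{\gamma_n-\gamma_n(h(y))}{t_n}.
\]
By Lemma \ref{dist} and the Arzel\`a--Ascoli theorem, along a subsequence these maps converge in $C^1$ on compact sets to $C^1$ diffeomorphisms $\Phi$ on $W$ and $\Gamma$ on $h(W)$.

Fix $x\in W$. By Lemma \ref{dist}, $|\phi_n(V)|$ is comparable to $|s_n|$ and $|\phi_n(x)-\phi_n(y)|=O(|s_n|)$. In particular $s_n\to0$, and both $\phi_n(x)$ and $\phi_n(y)$ tend to $p$. In case (a), both points are at distance $O(|s_n|)$ from $p$. So in either case
\[
h(\phi_n(x))-h(\phi_n(y))=h'(p)\big(\phi_n(x)-\phi_n(y)\big)+o(|s_n|).
\]
Dividing by $s_n$ gives
\[
\frac{t_n}{s_n}\,\Gamma_n(h(x))\longrightarrow h'(p)\,\Phi(x).
\]
Taking one $x\ne y$, we see that $t_n/s_n$ has a finite limit $a\ne0$. Hence $h=\Gamma^{-1}\circ\big(a^{-1}h'(p)\Phi\big)$ on $W$.
\end{proof}

\begin{Lemma}[From a derivative to $C^r$]\label{lin}
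Let $q$ be a periodic point, and suppose that $h$ has a non-zero derivative at some $x\in\mathcal O^-_{nc}(q)$. Then $x,q\in R$, and $q$ and $h(q)$ have the same multiplier. Consequently, $R$ is dense in every interval on which $h$ is a $C^1$ diffeomorphism.
\end{Lemma}

\begin{proof}
The map $h$ has a non-zero derivative at $q$. Let $l$ be the period of $q$. By Sternberg's theorem \cite{St}, there are $C^r$ coordinates centered at $q$ and $h(q)$ in which $f^l$ and $g^l$ are linear, say with slopes $\lambda$ and $\mu$. (This includes non-integer $r$ and endpoints of $I$. If $\gamma$ is the local inverse of $f^l$, the logarithm of the derivative of the chart is $\sum_{k\ge0}\log(\lambda\gamma')\circ\gamma^k$, and this series converges in $C^{r-1}$.) In these coordinates $h(\lambda u)=\mu h(u)$. Differentiating at $0$ gives $\lambda=\mu$, and then
\[
h(u)=\lambda^nh(\lambda^{-n}u)\longrightarrow h'(0)u .
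\]
Thus $q\in R$, and $x\in R$ by \eqref{inv}. The last assertion follows from Lemma \ref{top}(1).
\end{proof}

\begin{Lemma}[Local explosion of smoothness]\label{local}
If $p$ satisfies (a) or (b), then $p\in\overline R$. If $p\in E(f)$ and $h$ has a non-zero derivative at $p$, then $p\in R$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{zoom} and \ref{lin}, there is $x\in V\cap R$. The points $\phi_n(x)$ lie in $R$, by \eqref{inv}, and they tend to $p$.

Now let $p$ be expanding. If $p\in\partial I$, then $p$ is a non-critical preimage of a periodic point and Lemma \ref{lin} applies. Otherwise we can choose the data with $p\in\phi_n(V)$ for all $n$, and $h|W$ is a $C^1$ diffeomorphism. For large $n$, the map $\psi=f^{k_1}\circ\phi_n$ is an inverse branch on $W$ of large time, and its image contains $f^{k_1}(p)\in V$. By Lemma \ref{top}(2) this image is short, so we can fix $n$ with $\psi(W)\Subset W$. Then $\psi$ has a fixed point $q\in W$, and $q\in R$ by Lemma \ref{lin}. The intervals $\psi^j(W)$ shrink to $q$, so one of them lies in $R$. By \eqref{inv}, $W\subset R$ and $p\in\phi_1(W)\subset R$.
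\end{proof}

\section{Radial set}\label{secrad}

Here we prove Theorem \ref{size}. We first show that a bounded number of passages through critical points does not prevent a point from being radial.

There are $\kappa_0,\beta_0>0$ such that, for all intervals $E\subset B\subset I$,
\begin{equation}\label{poly}
\frac{|f(E)|}{|f(B)|}\ge\kappa_0\Big(\frac{|E|}{|B|}\Big)^{\beta_0}.
\end{equation}
Indeed, $|f'(x)|$ is comparable to $\prod_{c\in C_f}|x-c|^{\ord_f(c)-1}$. The interval $E$ contains an interval of length $e=|E|/(3\#C_f+3)$ at distance at least $e$ from $C_f$. For $x$ in that interval, $y\in B$ and $c\in C_f$, we have $|y-c|\le(2|B|/e)|x-c|$. This gives \eqref{poly}.

\begin{Lemma}[Bounded chains give radial points]\label{chain}
Let $f\in\cM^2$, $p\in I$ and $\delta,D,L>0$. Suppose that, for infinitely many $n$, the ball $B_\delta(f^n(p))$ lies in $I$ and its chain along $p,\dots,f^n(p)$ has order at most $D$ and length at most $L$. Then $p$ is radial.
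\end{Lemma}

\begin{proof}
Let $T_0,\dots,T_n$ be such a chain. We look for an open ball $B\subset T_i$, centered at $f^i(p)$, and constants $\kappa,\beta>0$ such that
\begin{equation}\label{control}
|f^{n-i}(E)|\ge\kappa\,(|E|/|B|)^\beta\qquad\text{for every interval }E\subset B.
\end{equation}
For $i=n$ we take $B=T_n$, $\kappa=2\delta$ and $\beta=1$. Given $B$ at time $i$, we go backwards by one of two steps.

If $T_{i-1}$ contains a critical point, let $B'$ be the largest ball centered at $f^{i-1}(p)$ with $f(B')\subset B$. Then $|f(B')|\ge|B|/2$. By \eqref{poly}, every interval $E\subset B'$ satisfies
\[
\frac{|f(E)|}{|B|}\ge\frac{\kappa_0}2\Big(\frac{|E|}{|B'|}\Big)^{\beta_0}.
\]

Otherwise, let $j<i$ be least such that $T_j,\dots,T_{i-1}$ contain no critical point. Then $f^{i-j}:T_j\to T_i$ is a diffeomorphism. Let $B'$ be the largest ball centered at $f^j(p)$ that is mapped into the middle half of $B$. Then $|f^{i-j}(B')|\ge|B|/4$. By Theorem \ref{koebe}, $f^{i-j}$ has distortion at most $K_2=9e^{\sigma(|I|)L}$ on $B'$. So every interval $E\subset B'$ satisfies
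\[
\frac{|f^{i-j}(E)|}{|B|}\ge\frac1{4K_2}\,\frac{|E|}{|B'|}.
\]

In both cases \eqref{control} passes from $B$ to $B'$ with new constants. After at most $2D+1$ steps we obtain \eqref{control} for $i=0$, with $\kappa$ and $\beta$ independent of $n$.

The map $f^n$ has at most $d=(\#C_f+1)^D$ intervals of monotonicity in this last ball $B$. Let $E_n$ be the interior of the longest one, and $E_n'$ its middle third. By \eqref{control}, each third of $E_n$ has an image of length at least $\kappa(3d)^{-\beta}$. Along a subsequence, there are therefore fixed open intervals $V\Subset W$ with $f^n(E_n')\subset V$ and $W\subset f^n(E_n)$. The branch $\phi_n=(f^n|E_n)^{-1}$ on $W$ satisfies
\[
\dist(p,\phi_n(V))\le|B|\le3d\,|E_n'|\le3d\,|\phi_n(V)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
(1) Suppose first that $f^m(p)=q$ is periodic, of period $l$. Take a small open interval $A$ with endpoint $p$ that $f^m$ maps diffeomorphically onto an interval $W$ with endpoint $q$. Let $\gamma$ be the local inverse of $f^{2l}$ at $q$, and let $V\Subset W$. By linearization, $|\gamma^n(V)|$ is comparable to $\dist(q,\gamma^n(V))$. On $A$, the function $|(f^m)'(x)|$ is comparable to a power of $|x-p|$. Hence the branches $(f^m|A)^{-1}\circ\gamma^n$ show that $p$ is radial.

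Now suppose that $p$ is not preperiodic, so that $\omega(p)$ is infinite, and that $\omega(p)$ is not persistently recurrent. We claim that there are an interval $N$ as in Lemma \ref{top}(3) and pullbacks $N_j$ of $N$, of times $m_j\to\infty$, with two properties. The orbit of $p$ meets every $N_j$, and the chains from $N_j$ to $N$ have bounded order and length.

\emph{Case 1: $\omega(p)$ is not minimal.} Let $X=\omega(p)\cap\partial I$ if this set is non-empty, and otherwise let $X$ be a minimal subset of $\omega(p)$. Choose $N$ around a point of $\omega(p)\setminus X$, with $\overline N\cap X=\emptyset$. Take points $z_j$ of the orbit of $p$ that approach $X$. Their first entry times $m_j$ into $N$ are finite and tend to infinity. The pullbacks $N_j\ni z_j$ have the required properties, because first entry chains consist of disjoint intervals.

\emph{Case 2: $\omega(p)$ is minimal.} There are $V\Subset W$, inverse branches $\phi_j$ on $W$ of times $m_j\to\infty$, and points $z_j\in\phi_j(V)\cap\omega(p)$. We may assume that $f^{m_j}(z_j)$ converges to a point $y\in W$. Choose $N\Subset W$ around $y$ and put $N_j=\phi_j(N)$. For large $j$ this interval contains $z_j$, so the orbit of $p$ meets it. The chains have order zero, and their lengths are bounded by Lemma \ref{sum}. This proves the claim.

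Let $k_j$ be the first entry time of $p$ into the nice interval $N_j$, and put $x_j=f^{k_j+m_j}(p)\in N$. The chain of $N$ along $p,\dots,x_j$ is a first entry chain followed by the chain from $N_j$ to $N$. It therefore has bounded order and length. If a subsequence of $x_j$ stays away from $\partial N$, then Lemma \ref{chain} shows that $p$ is radial.

Otherwise we may assume that $x_j\to a\in\partial N$. For large $j$, the open ball $A_j$ with center $x_j$ and radius $|x_j-a|$ lies in $N$. The point $a$ is a non-critical preimage of a periodic point. Iterate $A_j$ until it reaches a linearizing neighborhood of that periodic point, and continue up to the last period before it leaves that neighborhood. This gives times $s_j$ such that $f^{s_j}|A_j$ is a diffeomorphism of bounded distortion, $\sum_{i\le s_j}|f^i(A_j)|$ is bounded, and $|f^{s_j}(A_j)|$ is bounded below. So $f^{s_j}(A_j)\supset B_\delta(f^{s_j}(x_j))$ for a fixed $\delta>0$. The pullback of this ball to $x_j$ is diffeomorphic and lies in $N$. Hence its chain along the orbit of $p$ has bounded order and length, and Lemma \ref{chain} applies again.

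(2) For an open interval $U$ with rational endpoints, let $Y_U$ be the set of points whose orbits avoid $U$. Let $p$ be radial, with data $V,W,\phi_n$, and suppose its orbit is nowhere dense. Then $p\in Y_U$ for some $U\subset V$. The intervals $\phi_n(U)$ are disjoint from $Y_U$. By Lemma \ref{dist}, they fill a definite proportion of arbitrarily small balls centered at $p$. So $p$ is not a density point of $Y_U$. There are countably many $U$, and the Lebesgue density theorem finishes the proof.
\end{proof}

\section{Smooth conjugacy and renormalization intervals}\label{secren}

In this section we describe the set $R$ and prove Theorem \ref{main} and the corollaries.

Let $P$ be the set of isolated points of $I\setminus R$ that are precritical, and put $\Omega=R\cup P$. Every point of $\Omega$ has a punctured neighborhood contained in $R$. So $\Omega$ is open in $I$, and $P$ has no accumulation point in $\Omega$. By \eqref{inv},
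\begin{equation}\label{invP}
x\in P\iff f(x)\in P\qquad\text{whenever }f'(x)\ne0.
\end{equation}
In particular, $P$ is the union of the sets $\mathcal O^-_{nc}(c)$ with $c\in P\cap C_f$.

We use the following observation. If $E$ is an interval and $y\in\inter f(E)$, then
\begin{equation}\label{cross}
y=f(x)\quad\text{for some }x\in\inter E\text{ with }f'(x)\ne0 .
\end{equation}
Indeed, $f-y$ has finitely many zeros and changes sign at one of them in $\inter E$, whereas it does not change sign at a critical point.

\begin{Lemma}[Components of $\Omega$]\label{comp}
We have $f^{-1}(\Omega)\subset\Omega$. For each component $G$ of $\Omega$ there is a unique component $G^{(1)}$ with $f(\overline G)\subset\overline{G^{(1)}}$, and $f$ maps endpoints of $G$ to endpoints of $G^{(1)}$. The sequence $G,G^{(1)},G^{(2)},\dots$ obtained by iteration is eventually periodic, and one of its periodic terms contains a critical point.
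\end{Lemma}

\begin{proof}
Let $f(x)\in\Omega$. If $x$ is not critical, then $x\in\Omega$ by \eqref{inv} and \eqref{invP}. If $x$ is critical, then \eqref{inv} shows that a punctured neighborhood of $x$ lies in $R$, and again $x\in\Omega$.

By \eqref{cross}, \eqref{inv} and \eqref{invP}, the interval $\inter f(G)$ lies in $\Omega$, and hence in one component $G^{(1)}$. An endpoint of $G$ lies in $\partial I$ or outside $\Omega$. The same is then true of its image, which is therefore an endpoint of $G^{(1)}$.

By Lemma \ref{top}(1), some $f^m(G)$ contains a neighborhood of a periodic point, of period $l$ say. Then $f^m(G)\cap f^{m+l}(G)$ contains an interval, so $G^{(m+l)}=G^{(m)}$. If none of the components in this cycle contained a critical point, all iterates of $f$ would be monotone on $G^{(m)}$. This contradicts Lemma \ref{top}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
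By Lemma \ref{local}, $R\neq\emptyset$. Let $J$ be the union of the periodic components of $\Omega$ that contain a critical point. By Lemma \ref{comp}, $J$ is a renormalization domain and $\cB(J)\subset\Omega$. Hence $P$ is a puncture set for $J$, and $J$ is smooth for $h$.

Let $J'$ be one of the intervals of another renormalization domain that is smooth for $h$. Each point of $J'\setminus R$ is precritical and isolated in $I\setminus R$. So $J'$ lies in a component $G$ of $\Omega$. This component contains a critical point, and it is periodic because $f^n(\overline{J'})\subset\overline{J'}$ for some $n\ge1$. Thus $J'\subset J$.

If $x$ lies in a component $G$ of $\Omega$ and is not precritical, then $f^n(x)\in G^{(n)}$ for all $n$, by \eqref{inv} and \eqref{invP}. So $x\in\cB(J)$. Since there are only countably many precritical points, $\cB(J)$ is dense in $\Omega$. Now (1) follows from Lemma \ref{local}, and (2) from Lemma \ref{lin}. For (3), an expanding point at which $h$ has a non-zero derivative lies in $R$, by Lemma \ref{local}. It is not precritical, so it lies in $\cB(J)$.
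\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
Part (1) follows from Theorems \ref{main} and \ref{converse}. For (2), take an open interval $U\subset R$. By Lemma \ref{top}(2), there is a least $n\ge0$ with $c\in f^n(U)$. Then $f^n|U$ is a diffeomorphism, so $c\in R$. Hence $P=\emptyset$ and $\cB(J)\subset R$. All precritical points lie in $\cB(J)$, so the previous proof gives $R=\cB(J)$.

Let $x\notin\cB(J)$. If $\omega(x)\subset\partial I$, then the orbit of $x$ lands on $\partial I$ without meeting $c$, and so $x\in\partial I$. Otherwise, take an open interval $W$ around a point of $\omega(x)\cap\inter I$, so small that its pullbacks are shorter than $\dist(c,I\setminus J)$. Its pullbacks along the orbit of $x$ then avoid $c$. In both cases $x\in E(f)$, and Theorem \ref{main}(3) applies.

Finally, let $n$ be the period of $J$. If $f^n(c)$ is not an endpoint of $J$, then both $c$ and $f(c)$ lie in $R$. For $x$ near $c$, the quantity
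\[
|h(f(x))-h(f(c))|=|g(h(x))-g(h(c))|
\]
is then comparable both to $|x-c|^{\ord_f(c)}$ and to $|x-c|^{\ord_g(h(c))}$. So the orders agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycle}]
Suppose that $h$ has a non-zero derivative at $p\in\inter A$ and that $\omega(p)$ is not persistently recurrent. By Theorem \ref{size} and Lemma \ref{local}, $R\cap\inter A$ contains an interval. By Lemma \ref{top}(1) and \eqref{inv}, it also contains a periodic point $q$. Take an interval $B\subset R\cap A$ around $q$ and $l\ge1$ with $f^l(B)\supset B$. By \eqref{cross} and \eqref{inv}, $\inter f^n(B)\subset R$ for all $n$. For each $0\le i<l$, the intervals $\inter f^{i+jl}(B)$ increase with $j$. So $\bigcup_n\inter f^n(B)$ is a finite union of intervals. It is dense in $A$ by transitivity, and hence $A\setminus R$ is finite.

This proves the dichotomy and (1). For (2), recall that a monotone function has a finite derivative almost everywhere, and note that $A$ is not minimal because it contains periodic points.
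\end{proof}

\section{Non-smooth conjugacies}\label{secnon}

We prove Theorem \ref{converse} by changing infinitely many multipliers without changing the critical orbits. Let $f$ and $p$ be as in that theorem. Put $F=C_f\cup\partial I\cup\{p\}$, and let $Z$ be the closure of the forward orbit of $F$.

The set $Z$ is nowhere dense. Indeed, by Theorem \ref{size}, $\omega(p)=\omega(c)$ is an infinite minimal set containing a critical point $c$. It contains no preperiodic point, so it is nowhere dense by Lemma \ref{top}(1). Thus the orbits of $p$ and $c$ are nowhere dense. Any other critical orbit is nowhere dense by hypothesis.

\begin{Lemma}[Periodic points outside $Z$]\label{off}
For every interval $B\subset I$, infinitely many periodic points outside $Z$ have a non-critical preimage in $B$.
\end{Lemma}

\begin{proof}
We use the sets $M(E)$ of Lemma \ref{top}(1). By that lemma, it suffices to find infinitely many periodic points in $M(B)\setminus Z$. Among the sets $M(E)$ with $E\subset M(B)$ an interval, let $M'$ be one that meets the orbits of the fewest points of $F$. If no periodic point of $\inter M'$ lies in $Z$, we are done.

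Otherwise, there are a periodic point $q\in\inter M'$ and $z\in F$ with $q\in\omega(z)$. The orbit of $z$ meets $M'$. By the choice of $M'$, it meets $M(E)$ for every interval $E\subset M'$. So each such $M(E)$ contains $q$, and hence a one-sided neighborhood of $q$. Let $E_-$ and $E_+$ be small left and right neighborhoods of $q$. Since $q$ is repelling, the sets $M(E_\pm)\subset M'$ do not depend on the sizes of $E_\pm$. Thus every $M(E)$ with $E\subset M'$ contains one of these two sets. Let $M_0$ be one of them with the least measure. Then $M(E)=M_0$ for every interval $E\subset M_0$.

Let $N$ be a nice interval with $\overline N\subset M_0\setminus Z$. Since $M(f(N))=M_0$, some pullback of $N$ of positive time meets $N$, and so lies in $N$. It is mapped diffeomorphically onto $N$, because $N$ avoids the critical orbits. Hence $\overline N$ contains a periodic point. As $Z$ is nowhere dense, there are infinitely many such $N$ with disjoint closures.
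\end{proof}

\begin{Lemma}[Changing one multiplier]\label{one}
Let $f\in\cM^r$, let $p\notin\Rad(f)$, and let $Z$ be any closed forward invariant set containing $C_f\cup\partial I\cup\{p\}$. Every periodic point $q\notin Z$ has arbitrarily small neighborhoods $U$ with the following property. If $b$ is a $C^\infty$ function with compact support in $U$ and $b(q)=0$, then for all small $t$:
\begin{enumerate}
\item $f_t=f+tb$ belongs to $\cM^r$;
\item there is a conjugacy $h_t$ from $f$ to $f_t$ that fixes the orbit of $q$ pointwise, as well as every point whose orbit avoids $U$;
\item $h_t'(p)=1$, and $\sup_{x\neq p}|h_t(x)-x|/|x-p|\to0$ as $t\to0$;
\item $p\notin\Rad(f_t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W\ni q$ be an open interval disjoint from $Z$. Every pullback of $W$ is the image of an inverse branch. Let $U\Subset W$ be a nice interval around $q$ that contains no other point of its orbit. By Lemma \ref{dist}, we can take $U$ so small that all these branches have distortion at most $K$ on $U$. By \eqref{contr}, $|(f^n)'(x)|\ge K$ whenever $x,f^n(x)\in U$ and $n\ge1$.

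(1) For small $t$, the map $f_t$ is multimodal with $C_{f_t}=C_f$. On $U$ we have $f_t=f\circ\psi_t$, where $\psi_t$ is a diffeomorphism of $U$ with $\psi_t'>1/K$. The first return map of $f_t$ to $U$ is that of $f$ composed with $\psi_t$, so its derivative exceeds $1$ in absolute value. Periodic orbits of $f_t$ that avoid $U$ are orbits of $f$. Hence $f_t\in\cM^r$.

(2) We use the standard pullback construction. Let $Y$ consist of the orbit of $q$ and the points whose orbits avoid $U$. Then $Z\subset Y$, $f(Y)\subset Y$ and $f_t=f$ on $Y$. Put $\theta_0=\id$, and define
\[
\theta_{n+1}=(f_t|\Lambda)^{-1}\circ\theta_n\circ f
\]
on each maximal interval of monotonicity $\Lambda$ of $f$. The endpoints of $f(\Lambda)=f_t(\Lambda)$ lie in $Y$. So, by induction, $\theta_n$ is a well-defined increasing homeomorphism fixing $Y$ pointwise. It maps $f^{-n}(Y)$ onto $f_t^{-n}(Y)$ and agrees with $\theta_{n+1}$ on $f^{-n}(Y)$. By Lemma \ref{top}(2), both $\bigcup_nf^{-n}(Y)$ and $\bigcup_nf_t^{-n}(Y)$ are dense. Hence the $\theta_n$ determine an increasing conjugacy $h_t$ that fixes $Y$ pointwise. Each $\theta_n$ tends to the identity as $t\to0$. So $h_t\to\id$ on a dense set, and by monotonicity the convergence is uniform.

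(3) Since $U$ is nice, each component $G$ of $\bigcup_{n\ge0}f^{-n}(U)$ has the form $\phi(U)$ for an inverse branch $\phi$ on $W$. The map $h_t$ is the identity outside these components, so $|h_t(x)-x|\le|G|$ for $x\in G$. We have $\dist(p,G)>0$, because $p\notin\phi(W)$, and there are only finitely many $G$ of each time. Since $p$ is not radial, it follows that
\[
|G|/\dist(p,G)\to0\qquad\text{as }\dist(p,G)\to0 .
\]
Therefore $|h_t(x)-x|=o(|x-p|)$ as $x\to p$, uniformly in $t$. Together with the uniform convergence $h_t\to\id$, this gives (3).

(4) Suppose that inverse branches $\phi_n$ of $f_t$ and an interval $V$ show that $p\in\Rad(f_t)$. The points of $\phi_n(V)$ are at distance $O(|\phi_n(V)|)$ from $p$, so by (3) the map $h_t^{-1}$ moves them by $o(|\phi_n(V)|)$. The branches $h_t^{-1}\circ\phi_n\circ h_t$ and the interval $h_t^{-1}(V)$ then show that $p\in\Rad(f)$, a contradiction.
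\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $B_1,B_2,\dots$ be the subintervals of $I$ with rational endpoints. By Lemma \ref{off}, there are distinct periodic orbits $O_1,O_2,\dots$ outside $Z$ such that some point of $O_j$ has a non-critical preimage in $B_j$. Fix $k\ge1$ and $0<\ve<1/4$. Starting from $f_0=f$ and $H_0=\id$, we construct maps $f_j\in\cM^r$ and conjugacies $H_j$ from $f$ to $f_j$. They will satisfy $f_j=f$ and $H_j=\id$ on $Z$, together with $H_j'(p)=1$ and $p\notin\Rad(f_j)$.

At step $j$, choose a point $q$ of the repelling orbit $H_{j-1}(O_j)$ with $|f_{j-1}'(q)|>1$. Apply Lemma \ref{one} to $f_{j-1}$, $Z$ and $q$. Take the neighborhood $U_j$ so small that it avoids $Z$ and $|f_{j-1}'|>1$ on it. We also require that, apart from $q$, it contain no periodic point of $f_{j-1}$ of period at most $j$ and no point of $H_{j-1}(O_1\cup\dots\cup O_j)$. Choose $b_j$ as in the lemma, with $b_j'(q)\ne0$. Put $f_j=f_{j-1}+t_jb_j$ and $H_j=h_j\circ H_{j-1}$, where $h_j$ is the conjugacy given by the lemma. We take $t_j$ so small that
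\[
\|t_jb_j\|_{C^{k+j}}\le2^{-j}\ve,\qquad
|h_j(x)-x|\le2^{-j-1}|x-p|,\qquad
\|H_j^{-1}-H_{j-1}^{-1}\|_{C^0}\le2^{-j}.
\]
This step multiplies the multiplier of $q$ by $1+t_jb_j'(q)/f_{j-1}'(q)$. So we can also arrange that the multiplier of $H_j(O_j)$ for $f_j$ differs from that of $O_j$ for $f$.

Let $g=\lim f_j$. Then $g-f$ is $C^\infty$, with $C^k$ norm at most $\ve$. Each $U_j$ lies in $\{|f'|>3/4\}$. Hence $g=f$ near $C_f$ and $g$ has no other critical point, so $g$ is multimodal. Since $\prod_{j\ge1}(1+2^{-j-1})<2$, we have
\[
|H_j(x)-H_{j-1}(x)|\le2^{-j}|x-p|\qquad\text{for all }x\in I.
\]
The maps $H_j$ and their inverses thus converge uniformly, and $h=\lim H_j$ is a conjugacy from $f$ to $g$. The difference quotients of $H_j$ at $p$ also converge uniformly, so $h'(p)=1$.

Let $O$ be a periodic orbit of $f$. For all large $j$, the orbit $H_{j-1}(O)$ avoids $U_j$, so step $j$ changes neither this orbit nor its multiplier. Hence $h(O)$ is repelling for $g$, and $g\in\cM^r$. The orbit $H_j(O_j)$ avoids all $U_i$ with $i>j$. So the multiplier of $h(O_j)$ for $g$ differs from that of $O_j$ for $f$. By Lemma \ref{lin}, every $B_j$ contains a point at which $h$ has no non-zero derivative.
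\end{proof}

\appendix

\section{Properties of multimodal maps}

We collect the published results that we use and some standard consequences.

\begin{T}[Martens, de Melo and van Strien {\cite[Theorems A and B]{MMS}, \cite[Chapter IV]{MS}}]\label{mms}
Let $f$ be a $C^2$ multimodal map. If the iterates of an interval are pairwise disjoint, then its points converge to a periodic orbit. Moreover, there are $\rho>0$ and $n_0$ such that $|(f^n)'(q)|\ge1+\rho$ for every periodic point $q$ of least period $n\ge n_0$.
\end{T}

If $f\in\cM^2$, the fixed points of each iterate are isolated, and hence finite in number. After decreasing $\rho$, we therefore have
\begin{equation}\label{rho}
|(f^n)'(q)|\ge1+\rho\qquad\text{whenever }f^n(q)=q\text{ and }n\ge1 .
\end{equation}

For intervals $V\Subset W$, put $\nu(V,W)=|V|/\dist(V,\partial W)$.

\begin{T}[Koebe principle {\cite[Proposition 1]{GSS}}]\label{koebe}
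Let $f$ be a $C^2$ multimodal map. There is a continuous increasing function $\sigma$, with $\sigma(0)=0$, that has the following property. If $V\Subset W$ are open intervals and $f^n|W$ is a diffeomorphism, then the distortion of $f^n$ on $V$ is at most
\[
\big(1+\nu(f^n(V),f^n(W))\big)^2\exp\Big(\sigma\big(\max_{i<n}|f^i(W)|\big)\sum_{i<n}|f^i(V)|\Big).
\]
\end{T}

A \emph{pullback of time} $n$ of an open interval $T\subset I$ is a component of $f^{-n}(T)$. If $f^n(x)\in T$, the \emph{chain} of $T$ along $x,\dots,f^n(x)$ is the sequence $T_0,\dots,T_n=T$, where $T_i$ is the pullback of time $n-i$ that contains $f^i(x)$. Its \emph{order} is the number of $i<n$ with $T_i\cap C_f\ne\emptyset$, and its \emph{length} is $\sum_i|T_i|$. If the order is zero, then $f^n:T_0\to T$ is a diffeomorphism.

An open interval $N$ is \emph{nice} \cite{Ma} if the orbit of $\partial N$ does not meet $N$. The endpoints of a pullback are mapped to $\partial N$. It follows that pullbacks of $N$ are nice, and that if two of them meet, then the one of larger time is contained in the other. Consequently, if $n$ is the first entry time of $x$ into $N$, the intervals of the chain of $N$ along $x,\dots,f^n(x)$ are pairwise disjoint. Such a \emph{first entry chain} has order at most $\#C_f$ and length at most $|I|$.

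\begin{Lemma}[Orbits of intervals]\label{top}
Let $f\in\cM^2$. For an interval $E\subset I$, let $M(E)$ be the closure of $\bigcup_{n\ge0}f^n(E)$.
\begin{enumerate}
\item $M(E)$ is a finite union of compact intervals. It contains infinitely many periodic points, and all but finitely many of them have a non-critical preimage in $E$.
\item For each $\ve>0$ there are $\delta>0$ and $n_1$ such that, if $|E|\ge\ve$, then $|f^n(E)|\ge\delta$ for all $n\ge0$, and $f^n|E$ is not monotone for $n\ge n_1$.
\item Every point of $\inter I$ has arbitrarily small nice neighborhoods whose endpoints are non-critical preimages of periodic points.
\end{enumerate}
\end{Lemma}

\begin{proof}
An orbit that converges to a repelling periodic orbit lands on it. Since $f$ is finite-to-one, only countably many points have such orbits.

(1) By Theorem \ref{mms}, $f^m(E)\cap f^{m+k}(E)\ne\emptyset$ for some $m\ge0$ and $k\ge1$. Then $O=\bigcup_{j\ge0}f^{m+jk}(E)$ is an interval with $f^k(O)\subset O$. So $\bigcup_nf^n(E)$ is a finite union of intervals, and it omits only finitely many points of $M(E)$.

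By Coppel's theorem \cite{Co}, if a continuous self-map of a compact interval has no point of least period two, then all its orbits converge. If $\overline O$ contained only finitely many periodic points, this would apply to an iterate of $f^k|\overline O$, contradicting the countability above. Finally, the critical orbits contain only finitely many periodic points, and every preimage of any other periodic point is non-critical.

(2) There are finitely many intervals such that every interval of length at least $\ve$ contains one of them. So it suffices to treat a single open interval $E$. By (1), some $f^m(E)$ contains a neighborhood $B$ of a periodic point. Let $l$ be twice its period, and take $B$ so small that $f^l(B)\supset B$. Then $f^{m+i+jl}(E)\supset f^i(B)$ for all $i,j\ge0$, which gives $\delta$. If every $f^n|E$ were monotone, then $f^l$ would be increasing on the invariant interval $\bigcup_jf^{jl}(B)$. All its orbits there would converge, again contradicting countability.

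(3) Let $y\in\inter I$. By (1), there are points $a<y<b$, as close to $y$ as we wish, that are non-critical preimages of periodic orbits on which $y$ does not land. The union $Q$ of the orbits of $a$ and $b$ is finite and forward invariant, and it contains neither $y$ nor a critical point. The component of $I\setminus Q$ containing $y$ is the required interval.
\end{proof}

\end{document}
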